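\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}
\title[The edge of $\beta$-ensembles at high temperature]{The edge of $\beta$-ensembles at high temperature, uniformly in the dimension}
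\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest particles of a $\beta$-ensemble of size $N$ when $\beta$ is small, with no relation imposed between $\beta$ and $N$. The potential is smooth and its equilibrium measure has a regular right edge; the rest of the support is arbitrary. We prove that these particles are within $O(\beta\ln\ln(1/\beta)+N^{-c})$, in total variation, of a Poisson point process whose intensity is $N$ times the thermal equilibrium measure. The dependence on $\beta$ is optimal, and we compute the corresponding correction to the Tracy--Widom $\beta$ law. We deduce Gumbel fluctuations in the whole regime $\beta_N\to0$, $N\beta_N\to\infty$, as conjectured by Allez and Dumaz. In the Gaussian case the centering is explicit, and the normalization they predicted is valid if and only if $N\beta_N\gg(\ln N)^{5/2}$.
\end{abstract}

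\maketitle

\section{Introduction}

The $\beta$-ensemble with potential $V$ is the gas of $N$ particles on the line with density
\begin{equation}\label{gas}
\frac1{Z}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\exp\Big(-\tau\sum_{i=1}^NV(\lambda_i)\Big),\qquad\tau:=\max\Big(\frac{N\beta}2,1\Big).
\end{equation}
This is the usual normalization when $N\beta\ge2$; the maximum keeps the gas confined at higher temperatures. For $V(x)=x^2/2$ the particles are the eigenvalues of the tridiagonal matrices of Dumitriu and Edelman \cite{DE}. At fixed $\beta$, the largest ones converge after rescaling to the spectrum of the stochastic Airy operator \cite{RRV}, and the maximum converges to the Tracy--Widom law $TW(\beta)$. At $\beta=0$ they are independent Gaussian variables, whose maximum has Gumbel fluctuations.

Allez and Dumaz \cite{AD} connected these two pictures by proving that $TW(\beta)$, suitably normalized, tends to the Gumbel law as $\beta\to0$. Dumaz and Labb\'e \cite{DL} then showed that the extreme eigenvalues of the stochastic Airy operator become Poissonian, and described the eigenfunctions. In both works $N$ goes to infinity first. At the other end of the temperature range, Poisson statistics at the edge were obtained by Pakzad \cite{Pak} for $N\beta\ll1/\ln N$, and by Lambert \cite{Lam} when $N\beta$ has a finite limit (see \cite{BP,NT} for the bulk).

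Between these lies the regime $\beta_N\to0$, $N\beta_N\to\infty$. Gumbel fluctuations and Poisson statistics were conjectured there in \cite[Section 5]{AD}, and the question is raised again in \cite{DL,Lam}. To our knowledge it has remained open even for the Gaussian potential. The closest recent work is that of Dworaczek Guera, Lambert and Peilen \cite{DLP}, who prove local laws and mesoscopic central limit theorems in the bulk for one-cut potentials.

We prove the conjecture through an estimate that holds for all $N$ and all small $\beta$. Theorem \ref{th.poisson} states that the largest particles are within total variation distance
\[
C\Big(\beta\ln\ln\frac1\beta+N^{-c}\Big)
\]
of a Poisson point process with intensity $N\mu_\theta$, where $\mu_\theta$ is the thermal equilibrium measure of parameter $\theta=N\beta/2$. The potential need not be convex or analytic, and the support of its equilibrium measure may have several components.

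Letting $N\to\infty$, we recover the convergence of the eigenvalues in \cite{AD,DL}, now with its exact rate. With an explicit function $\fm=\fm_\beta(t)$, Theorem \ref{th.tw} gives
\[
\P[TW(\beta)\le t]=e^{-\fm}\Big(1+\fm(1-\fm)\,\frac\beta2\ln\ln\frac1\beta\Big)+O(\beta)
\]
as long as $\fm$ stays bounded. Both theorems rest on a formula for the correlation functions beyond the edge, Theorem \ref{th.corr}.

For the Gaussian ensemble, it was predicted in \cite{AD} that the normalization inherited from $TW(\beta)$ remains valid down to $N\beta_N\approx\ln N$. We find the centering for every sequence with $N\beta_N\to\infty$, and show that the true threshold is $(\ln N)^{5/2}$.

Our proofs work directly with \eqref{gas}. At distance $\theta^{-2/3}$ from the edge, the loop equation is a small random perturbation of the Riccati equation $g'+g^2=z$. This equation is stable when integrated towards the real axis, because Stieltjes transforms have positive imaginary part. The use of loop equations under a perturbed measure goes back to Johansson \cite{Joh}, and our way of extracting moment bounds from them is that of Bourgade, Mody and Pain \cite{BMP}. In the bulk, the derivative term was already treated by differential inequalities in \cite{DLP}. Our a priori estimate combines the conditional law of one particle with the maximum principle, in the spirit of \cite{Am,AR,Th} for Coulomb gases.

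We do not optimize the exponent $c$. Edges where the equilibrium density vanishes faster than a square root are covered only when $\theta\le N^{1/4}$.

The paper is organized as follows. Section \ref{sec.review} contains the hypotheses and background. Section \ref{sec.hot} treats the easier range $\theta\le N^{1/4}$. The main results are stated and proved in Section \ref{sec.main}, and the Gumbel limits are deduced in Section \ref{sec.gumbel}. Three auxiliary lemmas and one saddle point computation are left to the appendices.

\section{Equilibrium measures and Airy functions: A short review}\label{sec.review}

We set $\alpha:=\beta/2$ and $\theta:=N\alpha$, so that $\tau=\max(\theta,1)$. Constants $C,c>0$ depend only on $V$ and on the parameter $K$ of the theorems. The letter $\eps$ stands for a bound $CN^{-c}$ whose exponent is absolute and may decrease from line to line; it therefore absorbs powers of $\ln N$. In the proofs, $N$ is large.

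\subsection{The potential}
Write $U^\nu(z):=\int\ln|z-y|\,d\nu(y)$. We always assume
\begin{itemize}
\item[(H1)] $V\in C^4(\R)$ and $V(x)/\ln|x|\to+\infty$ as $|x|\to\infty$.
\end{itemize}
The equilibrium measure $\mu_V$ minimizes $\int(V-U^\nu)\,d\nu$ among probability measures, and has compact support \cite{ST}. Put $U:=U^{\mu_V}$ and $s(z):=\int(\lambda-z)^{-1}d\mu_V(\lambda)$. Varying $\mu_V$ along the real and imaginary parts of the vector field $(\lambda-z)^{-1}$ gives
\begin{equation}\label{eq.s}
s(z)^2+\int\frac{V'(\lambda)}{\lambda-z}\,d\mu_V(\lambda)=0.
\end{equation}
Thus $s^2+V'(\re z)s$ is bounded for bounded $z$. It follows that $s$ is bounded and that $U$ is Lipschitz on $\CC$. After adding a constant to $V$, the Euler--Lagrange conditions say that
\[
J:=V-2U
\]
is nonnegative on $\R$ and vanishes on the support of $\mu_V$. Let $b$ be the largest point of this support. From Section \ref{sec.main} on, we assume that this edge is regular:
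\begin{itemize}
\item[(H2)] $J>0$ on $(b,\infty)$, and $\mu_V$ has density $\frac\gamma\pi\sqrt{b-x}\,(1+O(b-x))$ as $x\uparrow b$, with $\gamma>0$.
\end{itemize}
Insert this density in $s(b+z)-s(b)=z\int\frac{d\mu_V(\lambda)}{(b-\lambda)(b-\lambda+z)}$, and use that $J$ vanishes just to the left of $b$ to identify $s(b)$. For small $z$ such that $\re z\ge0$ or $\im z\ge|z|^{10}$, we get
\begin{equation}\label{eq.edge}
s(b+z)+\tfrac12V'(b)=\gamma\sqrt z+O(|z|).
\end{equation}
In particular $J'(x)\sim2\gamma\sqrt{x-b}$ as $x\downarrow b$.

The thermal equilibrium measure $\mu_\theta$ is the unique probability density minimizing $\int(\tau V-\theta U^\mu+\ln\mu)\,d\mu$. It has moments of all orders and satisfies \cite{Lam,NT}
\begin{equation}\label{eq.thermal}
\mu_\theta(x)\propto\exp\big(2\theta U^{\mu_\theta}(x)-\tau V(x)\big).
\end{equation}
The next lemma applies both to $\mu_\theta$ and to the conditional law of a particle given the others. It is proved in Appendix \ref{app.aux}.

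\begin{lemma}\label{lem.one}
Let $\nu$ be a positive measure with $\nu(\R)\le\tau$ and $\int\ln(1+|y|)\,d\nu<\infty$, and let $h_\nu:=2U^\nu-2\tau U$. The probability density $q\propto\exp(2U^\nu-\tau V)$ satisfies
\[
q(x)\le C\tau\exp\Big(h_\nu(x)-\sup_\CC h_\nu-\tau J(x)\Big)\le C\tau e^{-\tau J(x)}.
\]
\end{lemma}

We denote by $\rho_k$ the correlation functions of a point process. For \eqref{gas}, $\rho_k$ is $N!/(N-k)!$ times the density of $(\lambda_1,\dots,\lambda_k)$. We use the following form of inclusion--exclusion, also proved in Appendix \ref{app.aux}.

\begin{lemma}\label{lem.ie}
Let $F$ be a function of finite configurations with values in $[0,1]$, and put $\widehat F(S):=\sum_{S'\subset S}(-1)^{|S\setminus S'|}F(S')$, so that $|\widehat F(S)|\le2^{|S|}$. For a finite point process $\xi$ with correlation functions $\rho_k$ and any $m\ge1$,
\[
\Big|\E[F(\xi)]-\sum_{k<m}\frac1{k!}\int\widehat F\rho_k\Big|\le\frac{3^m}{m!}\int\rho_m .
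\]
\end{lemma}

\subsection{Airy functions and the stochastic Airy operator}
Let $\jb z:=1+|z|$ and
\[
\psi:=\Bi-i\Ai,\qquad g:=\frac{\psi'}\psi,\qquad\sigma(x):=\frac1{\pi^2(\Ai(x)^2+\Bi(x)^2)} .
\]
The function $\psi$ is a multiple of $\Ai(e^{-2\pi i/3}z)$, so it has no zero in the closed upper half-plane. There, the classical asymptotics \cite[Chapter 9]{DLMF} give
\begin{equation}\label{eq.g}
g'+g^2=z,\qquad|g(z)-\sqrt z|\le C\jb z^{-1},\qquad|g'(z)|\le C.
\end{equation}
The Wronskian identity gives $\im g=\pi\sigma$ on $\R$. By \eqref{eq.g}, $\im g$ is the Poisson integral of $\pi\sigma$, and $\sigma(y)\ge c\sqrt{|y|}$ for $y\le0$. Keeping only $y\in[-2\jb z,-\jb z]$ in this integral, we find
\begin{equation}\label{eq.img}
\im g(z)\ge c\,\jb z^{-1/2}\im z.
\end{equation}
Moreover, for $x\ge0$, with equivalents as $x\to+\infty$,
\begin{equation}\label{eq.sigma}
\sigma(x)\sim\frac{\sqrt x}\pi e^{-\frac43x^{3/2}},\qquad\int_x^\infty\sigma=\frac1\pi\arctan\frac{\Ai(x)}{\Bi(x)}\sim\frac1{2\pi}e^{-\frac43x^{3/2}}.
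\end{equation}

Let $\Lambda_0<\Lambda_1<\cdots$ be the eigenvalues of the stochastic Airy operator $-\frac{d^2}{dt^2}+t+\frac2{\sqrt\beta}B'_t$ on $\R_+$, with Dirichlet condition. By \cite[Theorem 1.1]{RRV}, for $V(x)=x^2/2$ and fixed $\beta,k$, the $k$ largest of the points $N^{2/3}(\lambda_i-2)$ converge in law to $(-\Lambda_0,\dots,-\Lambda_{k-1})$. By definition $TW(\beta)=-\Lambda_0$.

\section{The gas at very high temperature}\label{sec.hot}

When $\theta$ is at most a small power of $N$, a standard energy estimate determines the field felt by each particle. Arguments of this kind appear in \cite{BP,NT,Lam,PPT}.

\begin{proposition}\label{prop.hot}
Assume {\rm(H1)} and $\theta\le N^{1/4}$. For $1\le k\le\ln N$ and $x\in[-N,N]^k$,
\[
\rho_k(x)=N^k\prod_{i<j}|x_i-x_j|^\beta\,\Big[(1+O(\eps))\prod_{l=1}^k\mu_\theta(x_l)+O\big(e^{-\frac12(\ln N)^3}\big)\Big].
\]
\end{proposition}

\begin{proof}
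Write $\mu=\mu_\theta$ and $I=\int U^\mu d\mu$. Lemma \ref{lem.one} gives $\mu\le C\tau$ and $I\le C\tau$. We will often use
\begin{equation}\label{eq.pieta}
\int_\R\ln\frac{|y+i\eta|}{|y|}\,dy=\pi\eta .
\end{equation}
By \eqref{eq.thermal}, the law \eqref{gas} is proportional to $e^{-\mathcal E/\alpha}\mu^{\otimes N}$, where
\[
\mathcal E:=-\alpha^2\sum_{i\ne j}\ln|\lambda_i-\lambda_j|+2\theta\alpha\sum_iU^\mu(\lambda_i)-\theta^2I.
\]
The mean of $\mathcal E$ under $\mu^{\otimes N}$ is $\alpha\theta I$. By Jensen's inequality, $\P[\mathcal E\ge t]\le e^{\theta I-t/\alpha}$. Hence $\mathcal E\le2\tau^3(\ln N)^3/N$ outside an event of probability at most $e^{-(\ln N)^3}$.

Let $X=\alpha\sum_i\delta_{\lambda_i}-\theta\mu$, a measure of total mass zero, with Fourier transform $\widehat X$. From $\ln|x+i\eta|=\ln\eta+\int_0^\infty e^{-\eta t}(1-\cos xt)\frac{dt}t$ and \eqref{eq.pieta},
\[
\mathcal E_*:=\int_0^\infty e^{-t/N}|\widehat X(t)|^2\frac{dt}t=-\iint\ln\Big|x-y+\frac iN\Big|\,dX\,dX\le\mathcal E+\alpha\theta\ln N+\frac{C\theta^2\tau}N.
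\]
The same representation and the Cauchy--Schwarz inequality give
\[
|U^X(x+i/N)-U^X(i/N)|^2\le\mathcal E_*\ln(1+N^2x^2).
\]
Outside the exceptional event, this is at most $CN^{-1/4}(\ln N)^4$ for all $|x|\le N$.

Now let $\nu=\alpha\sum_{j>k}\delta_{\lambda_j}$, let $q$ be the density of Lemma \ref{lem.one}, and put $r(x)=U^\nu(x+i/N)-U^\nu(x)\ge0$. Removing $k$ particles changes the difference above by at most $k\alpha\ln(1+N^2)\le\eps$. So, outside the exceptional event,
\[
q(x)=\kappa\,\mu(x)\,e^{-2r(x)+O(\eps)},\qquad|x|\le N,
\]
for some random $\kappa$. Both $q$ and $\mu$ give mass $1-O(\eps)$ to $[-N,N]$, and $\int r\,d\mu\le C\theta\tau/N$ by \eqref{eq.pieta}. Thus $\kappa=1+O(\eps)$. Each $\lambda_j$ has density at most $C\tau$, so we also have $\E[r(x)]\le C\theta\tau/N$ for every $x$. Using $q\le C\tau$ on the exceptional event, we find that $\E[\prod_lq(x_l)]$ has the form of the bracket in the statement.

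Finally, put $\Pi=\prod_{i<j\le k}|x_i-x_j|^\beta$. The conditional density of $(\lambda_1,\dots,\lambda_k)$ given the other particles is $\Pi q^{\otimes k}/\int\Pi q^{\otimes k}$. Jensen's inequality and $\Pi\le\prod_l(1+|x_l|)^{\beta k}$ place the denominator between $e^{-C\tau\beta k^2}$ and $(C\tau)^{\beta k^2}$. It is therefore $1+O(\eps)$.
\end{proof}

\section{Statistics of the largest particles when $\beta\to0$}\label{sec.main}

\subsection{Main results}
Assume (H1) and (H2). We set
\[
\ell:=(\gamma\theta)^{-2/3},\qquad y_i:=\frac{\lambda_i-b}\ell,\qquad L:=\ln\frac1\alpha,
\]
and denote by $\tilde\rho_k$ the correlation functions of the points $y_i$.

\begin{theorem}\label{th.corr}
There are $\beta_0,N_0>0$ such that the following holds when $\beta\le\beta_0$, $N\ge N_0$ and $\theta\ge N^{1/5}$. For $1\le k\le L$ and $x\in[1,L]^k$,
\[
\tilde\rho_k(x)=\prod_{l=1}^k\frac{\sigma(x_l)}{\alpha\,x_l^{3\beta/4}}\ \prod_{i<j}\left|\frac{\sqrt{x_i}-\sqrt{x_j}}{\sqrt{x_i}+\sqrt{x_j}}\right|^\beta\ e^{O(k^2\beta+\eps)}.
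\]
The expected number of points $y_i$ larger than $L$ is $O(\beta+\eps)$.
\end{theorem}

The window $[1,L]$ contains the largest particles, which lie near $(3L/4)^{2/3}$. Up to a change of scale, $\sigma/\alpha$ is the density of states derived heuristically in \cite[Section 4.3]{AD}. The exponent $3\beta/4$ is the one found in the right tail of $TW(\beta)$ at fixed $\beta$ \cite{DV,BN}.

Together with Proposition \ref{prop.hot}, this leads to our main result.

\begin{theorem}\label{th.poisson}
There is an absolute constant $c>0$ with the following property. For each $K\ge1$ there is $C=C(V,K)$ such that, for all $N\ge1$, all $0<\beta\le1/16$ and all $a$ with $N\mu_\theta([a,\infty))\le K$,
\[
d_{TV}\Big(\sum_{i:\,\lambda_i\ge a}\delta_{\lambda_i}\,,\ \mathrm{Poisson}\big(N\mu_\theta|_{[a,\infty)}\big)\Big)\le C\Big(\beta\ln\ln\frac1\beta+N^{-c}\Big).
\]
\end{theorem}

For the stochastic Airy operator, let $n(t):=\#\{k:\Lambda_k<-t\}$ and
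\[
\fm_\beta(t):=\frac2{\pi\beta}\arctan\frac{\Ai((\beta/2)^{2/3}t)}{\Bi((\beta/2)^{2/3}t)},\qquad t\ge0 .
\]

\begin{theorem}\label{th.tw}
Fix $K\ge1$. Uniformly in $\beta\le1/16$, $j\ge0$ and $t\ge0$ such that $\fm=\fm_\beta(t)\le K$,
\[
\P[n(t)=j]=e^{-\fm}\frac{\fm^j}{j!}\Big(1-\big((j-\fm)^2-\fm\big)\frac\beta2\ln\ln\frac1\beta\Big)+O(\beta).
\]
When $\theta\ge N^{1/5}$, the same formula holds for the number of points $y_i>\alpha^{2/3}t$, with an additional error $O(N^{-c})$.
\end{theorem}

The case $j=0$ is the expansion of $\P[TW(\beta)\le t]$ given in the introduction. If $p_j$ denotes the probability above at $\fm=1$, then
\[
2p_0p_2/p_1^2=1-\beta\ln\ln(1/\beta)+O(\beta),
\]
whereas this ratio equals $1$ for every Poisson law. The term $\beta\ln\ln(1/\beta)$ in Theorem \ref{th.poisson} therefore cannot be improved, even by changing the intensity.

\subsection{A Riccati equation for the Stieltjes transform}\label{sec.riccati}
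In this subsection and the next, $\beta$ is small enough and $\theta\ge N^{1/5}$. In particular $\alpha\ge\theta^{-4}$ and $L\le\ln N$. We write $z=x+i\eta$ and set
\[
W(y):=\theta V(b+\ell y),\qquad H:=\theta^{1/20},\qquad\cD:=\{z:\ |x|\le H,\ \alpha(1+|x|)\le\eta\le H\}.
\]
To reach the correlation functions, we freeze $k\le2L$ particles and move them off the real line. For $\zeta=(\zeta_1,\dots,\zeta_k)$ with $\im\zeta_l\ge0$, let
\[
Z_k(\zeta):=\int_{\R^{N-k}}\prod_{i<j}|y_i-y_j|^\beta\prod_i\Big(e^{-W(y_i)}\prod_{l=1}^k|y_i-\zeta_l|^\beta\Big)dy,
\]
and let $\P^\zeta$ be the associated probability measure. Throughout this subsection $\zeta\in\cD^k$, and $\E$ and $\|\cdot\|_p$ refer to $\P^\zeta$. Define
\[
G(z):=\frac{W'(0)}2+\alpha\sum_i\frac1{y_i-z},\qquad\Delta:=G-g,\qquad P:=G'+G^2-z=\Delta'+(G+g)\Delta.
\]
The deterministic counterpart of $G$ is $G_V(z):=\theta\ell\,(s(b+\ell z)+V'(b)/2)$. By \eqref{eq.edge},
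\begin{equation}\label{eq.GV}
G_V(z)=\sqrt z+O(\theta^{-1/3}|z|),\qquad z\in\cD.
\end{equation}

We start from an a priori bound, proved in Appendix \ref{app.aux}. Fix $B\ge1$ such that $\{J\le1\}\subset[-B,B]$, and let $X:=\alpha\sum_i\delta_{\lambda_i}-\theta\mu_V$, where $\lambda_i=b+\ell y_i$.

\begin{lemma}\label{lem.rigid}
For each $p$ there is $C$ such that, with $\P^\zeta$-probability at least $1-N^{-p}$,
\[
\max_i\theta J(\lambda_i)\le C\ln N,\qquad\sup_{|x|\le H}|(G-G_V)(x+iH)|\le\frac{C\ln N}H,
\]
and $|\int f\,dX|\le C\|f\|_{C^2([-2B,2B])}\ln N$ for every $f\in C^2(\R)$.
\end{lemma}

This is not enough by itself, since $\ln N$ may be much larger than $1/\beta$. It allows us to discard the terms of the loop equation that depend on $V$. Write $G[z,\omega]:=(G(z)-G(\omega))/(z-\omega)$ and
\[
T(z):=\alpha\Big(G'(z)+\sum_{l=1}^k\big(G[z,\zeta_l]+G[z,\bar\zeta_l]\big)\Big).
\]
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-B,B]$ and supported in $[-2B,2B]$.

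\begin{lemma}\label{lem.loop}
For $z\in\cD$ there is a random variable $R(z)$, with $\|R\|_4\le C\theta^{-1/4}(1+\|G(z)\|_4)$, such that for all bounded Lipschitz $F$,
\begin{equation}\label{eq.loop}
\E\big[F\,(P-T-R)(z)\big]=\alpha\,\E\Big[\sum_i\frac{\chi(\lambda_i)}{y_i-z}\,\partial_{y_i}F\Big].
\end{equation}
\end{lemma}

\begin{proof}
Integrating the right side by parts gives $\E[FY]$ for an explicit $Y$, and we define $R:=P-T-Y$. After symmetrizing the interaction term, $Y$ is bounded by $N^C$, as are $P$ and $T$. It thus suffices to bound $R$ on the event of Lemma \ref{lem.rigid}, with $p$ large. There all $|\lambda_i|\le B$, and with $S=G-W'(0)/2$,
\[
Y=S^2+S'+\alpha\sum_i\frac{W'(y_i)}{y_i-z}-T.
\]
Subtract $(\theta\ell)^2$ times \eqref{eq.s} at the point $z'=b+\ell z$. This gives
\[
R=G_V^2-z-\theta\ell^2\int\frac{V'(\lambda)-V'(b)}{\lambda-z'}\,dX(\lambda).
\]
Let $Q$ be the Taylor polynomial of degree $2$ of $V'$ at $\re z'$. Since $V\in C^4$, the function $f(\lambda)=(V'(\lambda)-Q(z'))/(\lambda-z')$ is bounded in $C^2([-2B,2B])$, uniformly in $z'$. The last integral equals
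\[
\int f\,dX+\frac{Q(z')-V'(b)}\ell\,(G-G_V)=O\big(\ln N+|z|\,|G-G_V|\big).
\]
With \eqref{eq.GV}, we obtain $|R|\le C\theta^{-1/3}(\ln N+H|G|+H^{3/2})$, which is enough.
\end{proof}

\begin{proposition}\label{prop.local}
For $z\in\cD$ we have $\|G(z)\|_4\le C\jb z^{1/2}$, and
\begin{align}
\|P(z)\|_4+\|T(z)\|_4+\|R(z)\|_4&\le C\sqrt\alpha\,\big(\jb z^{1/2}\eta^{-1}+\jb z^{1/4}\eta^{-3/2}\big)+\eps,\label{eq.P}\\
\|\Delta(z)\|_4&\le C\sqrt\alpha\,\big(L\jb z^{1/2}+\jb z^{1/4}\eta^{-1/2}\big)+\eps.\label{eq.Delta}
\end{align}
\end{proposition}

\begin{proof}
Let $A\ge1$ be the smallest number such that $\|G(z)\|_4\le A\jb z^{1/2}$ on $\cD$.

We first bound $T$. We have $|G'(z)|\le\im G(z)/\eta$. Let $\omega$ be one of the $\zeta_l,\bar\zeta_l$. If $|z-\omega|\le\eta/2$, then $|G[z,\omega]|\le2\im G(z)/\eta$. Otherwise we bound $G(z)$ and $G(\omega)$ separately and use $\jb\omega\le\jb z+|z-\omega|$. This gives
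\[
\|T(z)\|_4\le C(k+1)\alpha A\jb z^{1/2}/\eta\le C\sqrt\alpha\,A\jb z^{1/2}/\eta .
\]

Next take $F=\bar P|P|^2$ in \eqref{eq.loop}. We have $|\partial_{y_i}F|\le3|P|^2|\partial_{y_i}P|$ and
\[
\partial_{y_i}P=-\frac{2\alpha G}{(y_i-z)^2}-\frac{2\alpha}{(y_i-z)^3},\qquad\sum_i\frac\alpha{|y_i-z|^2}\le\frac{|G|}\eta .
\]
H\"older's inequality yields
\[
\|P\|_4^4\le\|P\|_4^3\|T+R\|_4+6\alpha\|P\|_4^2\big(\|G\|_4^2\eta^{-2}+\|G\|_4\eta^{-3}\big),
\]
and therefore
\begin{equation}\label{eq.PA}
\|P(z)\|_4\le C\sqrt\alpha\,\big(A\jb z^{1/2}\eta^{-1}+A^{1/2}\jb z^{1/4}\eta^{-3/2}\big)+CA\theta^{-1/4}H^{1/2}.
\end{equation}

We now integrate along a vertical line. Since $\partial_\eta\Delta=iP-i(G+g)\Delta$ and $\im G\ge0$, we have $\partial_\eta|\Delta|\ge(\im g)|\Delta|-|P|$ for every configuration. Hence
\[
|\Delta(z)|\le|\Delta(x+iH)|+\int_\eta^H\exp\Big(-\int_\eta^t\im g(x+iu)\,du\Big)|P(x+it)|\,dt.
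\]
By \eqref{eq.img}, the exponential is at most $Ce^{-c(t-\eta)\jb z^{-1/4}}$. By Lemma \ref{lem.rigid}, \eqref{eq.GV} and \eqref{eq.g}, $\|\Delta(x+iH)\|_4\le\eps$. Inserting \eqref{eq.PA}, we get
\[
\|\Delta(z)\|_4\le C\sqrt\alpha\Big(A\jb z^{1/2}\ln\Big(2+\frac{\jb z^{1/4}}\eta\Big)+A^{1/2}\jb z^{1/4}\eta^{-1/2}\Big)+A\eps.
\]
On $\cD$ we have $\jb z\le2\eta/\alpha$. So the logarithm is at most $CL$, and $\sqrt\alpha\jb z^{1/4}\eta^{-1/2}\le2$. It follows that $A\le C+C\sqrt A+(C\sqrt\alpha L+\eps)A$. For small $\alpha$ and large $N$ this forces $A\le C$, and all the claims follow.
\end{proof}

The mean of $\Delta$ is of order $\alpha$ rather than $\sqrt\alpha$, and we now compute it. Set
\[
\hat x:=x+4i\alpha(1+|x|),\qquad\cQ:=\{z:\ 1\le x\le L,\ \im\hat x\le\eta\le x\},\qquad v=v(z):=\eta\jb z^{1/2},
\]
and, with principal square roots,
\[
T_0(z):=\frac1{2\sqrt z}+\sum_{l=1}^k\Big(\frac1{\sqrt z+\sqrt{\zeta_l}}+\frac1{\sqrt z+\sqrt{\bar\zeta_l}}\Big),\qquad g_1(z):=\frac{T_0(z)}{2\sqrt z}.
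\]

\begin{proposition}\label{prop.mean}
For $k\le L$, $\zeta\in\cQ^k$ and $z\in\cQ$,
\[
|\E[\Delta(z)]-\alpha g_1(z)|\le C\alpha\Big((k+1)\ln(1+v^{-1})+\jb z^{1/2}\ln(1+v^{-2})\Big)+\eps.
\]
\end{proposition}

\begin{proof}
We now integrate in the direction $e^{2\pi i/3}$, where the damping is stronger. Let $|w|\ge1/2$, $0<\arg w\le2\pi/3$ and $w_t:=w+te^{2\pi i/3}$. Then $|w_t|\ge(|w|+t)/2$ and $2\re(e^{2\pi i/3}\sqrt{w_t})\le-|w_t|^{1/2}$. By \eqref{eq.g},
\[
|\psi(w_t)/\psi(w)|^2\le Ce^{-ct(|w|+t)^{1/2}}.
\]
If $u$ is holomorphic and $u'+2gu=f$, then $(\psi^2u)'=\psi^2f$, so
\begin{equation}\label{eq.ray}
|u(w)|\le C\int_0^Le^{-ct\jb w^{1/2}}|f(w_t)|\,dt+Ce^{-cL^{3/2}}|u(w_L)|.
\end{equation}
To evaluate such integrals, note that $v(w_t)\ge c(v(w)+t\jb w^{1/2})$, and that powers of $\jb{w_t}/\jb w\le1+t$ are absorbed by the exponential.

We apply \eqref{eq.ray} twice on the segment $\{z_t:0\le t\le2L\}$. For $w$ on this segment, the disc with center $w$ and radius $\frac12\im w$ lies in $\cD\cap\{|\cdot|\le6L\}$. On that set $\|\Delta\|_4\le C$ by \eqref{eq.Delta}. The last term of \eqref{eq.ray} will thus be $O(\alpha^2)$, which is absorbed in the other terms because $v\le CL^{3/2}$.

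First take $u=\Delta$ and $f=P-\Delta^2$. By \eqref{eq.P} and \eqref{eq.Delta}, on the segment,
\begin{align*}
\|f(w)\|_2&\le C\sqrt\alpha\jb w(v^{-1}+v^{-3/2})+C\alpha\jb w(L^2+v^{-1})+\eps\\
&\le C\sqrt\alpha\jb w(v^{-1}+v^{-3/2})+\eps .
\end{align*}
Then \eqref{eq.ray} and Minkowski's inequality give, for $w=z_t$ with $t\le L$,
\begin{equation}\label{eq.var}
\|\Delta(w)\|_2^2\le\frac{C\alpha\jb w}{v(1+v)}+\eps .
\end{equation}

Next we compute $\E[T]$. The function $\E[G(w)]-\sqrt w$ is holomorphic and bounded on the discs above, and is bounded at the points $\zeta_l,\bar\zeta_l$. By Cauchy's estimate, its derivative at $w$ and its divided differences between $w$ and these points are $O(1/\im w)$. Therefore
\[
\E[T(w)]=\alpha T_0(w)+O\big((k+1)\alpha/\im w\big).
\]
On the segment, $g_1=O((k+1)/\jb w)$ and $g_1'=O((k+1)/\jb w^2)$. So $g_1'+2gg_1=T_0+O((k+1)/\jb w^2)$.

Finally take $u=\E[\Delta]-\alpha g_1$. Equation \eqref{eq.loop} with $F=1$ reads $\E[\Delta'+2g\Delta+\Delta^2]=\E[T+R]$. With \eqref{eq.var}, this gives
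\[
|u'+2gu|\le C\alpha\Big(\frac{(k+1)\jb w^{1/2}}v+\frac{\jb w}{v(1+v)}\Big)+\eps .
\]
We conclude by \eqref{eq.ray} at $w=z$, using
\[
\int_0^\infty\frac{e^{-ct}\,dt}{v+t}\le C\ln(1+v^{-1}),\qquad\int_0^\infty\frac{e^{-ct}\,dt}{(v+t)(1+v+t)}\le C\ln(1+v^{-2}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th.corr}}
Define $\Phi_0:=1$ and
\[
\Phi_k(\zeta):=\frac{N!}{(N-k)!}\,\frac{Z_k(\zeta)}{Z_0}\prod_{l=1}^k\alpha\pi^2|\psi(\zeta_l)|^2e^{-W(0)-W'(0)\re\zeta_l}.
\]
Let $p^\zeta$ be $\alpha$ times the one-point function of $\P^\zeta$. For $|x|\le H$ we have $W(x)=W(0)+W'(0)x+O(\eps)$. So, for real arguments in this range,
\begin{align}
\tilde\rho_k(x_1,\dots,x_k)&=\Phi_k(x_1,\dots,x_k)\prod_l\frac{\sigma(x_l)}\alpha\prod_{i<j}|x_i-x_j|^\beta\,e^{O(\eps)},\label{eq.rhoPhi}\\
p^\zeta(x)&=\frac{\Phi_{k+1}(\zeta,x)}{\Phi_k(\zeta)}\,\sigma(x)\prod_l|x-\zeta_l|^\beta\,e^{O(\eps)}.\label{eq.pPhi}
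\end{align}
Differentiating with respect to a frozen particle $\omega$ in the upper half-plane gives the exact identity
\begin{equation}\label{eq.dPhi}
d_\omega\ln\Phi_{k+1}(\zeta,\omega)=-2\re\big(\E^{(\zeta,\omega)}[\Delta(\omega)]\,d\omega\big).
\end{equation}
The previous subsection thus controls $\Phi_k$ at the points $\hat x$. To return to the real line we need the following lemma, whose proof ends this subsection.

\begin{lemma}\label{lem.real}
Let $k\le L$ and $x\in[1,L]^k$. Replacing $j$ of the arguments $\hat x_l$ of $\Phi_k(\hat x_1,\dots,\hat x_k)$ by their real parts multiplies it by $e^{O(j\alpha)}$.
\end{lemma}

We add the particles one at a time. Let $k+1\le L$, $x_1,\dots,x_k\in[1,L]$ and $\zeta=(\hat x_1,\dots,\hat x_k)$. If $g_1$ is built from the $k+1$ points $(\zeta,\omega)$, direct differentiation shows that $2\re(g_1(\omega)\,d\omega)=d\ln\Psi(\omega)$, where
\[
\Psi(\omega):=|\omega|\,\re\sqrt\omega\ \prod_{l=1}^k\big|\sqrt\omega+\sqrt{\zeta_l}\big|^2\,\big|\sqrt\omega+\sqrt{\bar\zeta_l}\big|^2 .
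\]
For $x\in[1,L]$, join $\hat1$ to $\hat x$ in $\cQ$ by the broken line through $1+i$ and $x(1+i)$. The error in Proposition \ref{prop.mean} has integral $O((k+1)\alpha+\eps)$ along this path. Indeed, $v\asymp\jb z^{3/2}$ on the diagonal part. On a vertical part with abscissa $x$ we have $v\asymp\eta\sqrt x$, and the two error terms contribute at most $C(k+1)\alpha x^{-1/2}\ln(2+x)$ and $C\alpha$.

Since $\Psi(\hat x)=e^{O(k+1)}x^{3/2}\prod_l(\sqrt x+\sqrt{x_l})^4$, integrating \eqref{eq.dPhi} gives
\begin{equation}\label{eq.step}
\frac{\Phi_{k+1}(\zeta,\hat x)}{\Phi_k(\zeta)}=\kappa\,x^{-3\beta/4}\prod_{l=1}^k(\sqrt x+\sqrt{x_l})^{-2\beta}\,e^{O((k+1)\alpha+\eps)},\qquad x\in[1,L],
\end{equation}
with $\kappa$ independent of $x$.

We determine $\kappa$ by counting the particles in $[1,2]$ in two ways. Fix a smooth $\varphi\ge0$ supported in $[1,2]$ with $\int\varphi\sigma=1$. By \eqref{eq.pPhi}, \eqref{eq.step} and Lemma \ref{lem.real},
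\[
p^\zeta(x)=\kappa\,\sigma(x)\prod_l\Big(\frac{|x-\hat x_l|}{x_l}\Big)^\beta e^{O((k+1)\alpha+\eps)},\qquad x\in[1,2].
\]
Each ratio is bounded above, and its logarithm is bounded in $L^1([1,2])$. With Jensen's inequality for the lower bound, we get $\int\varphi p^\zeta=\kappa e^{O((k+1)\alpha+\eps)}$.

On the other hand, apply the Helffer--Sj\"ostrand formula with the extension $\varphi(x)+i\eta\varphi'(x)$, cut off smoothly between $\eta=1/2$ and $\eta=1$. It gives
\[
\Big|\int\varphi\,(p^\zeta-\sigma)\Big|\le C\int_1^2\int_0^1\eta\,\big|\E^\zeta[\Delta(x+i\eta)]\big|\,d\eta\,dx.
\]
For $\eta\ge12\alpha$ the integrand is $O((k+1)\alpha+\eps)$ by Proposition \ref{prop.mean}. For smaller $\eta$ it is bounded, because $|G(x+i\eta)-G(x+i)|\le\im G(x+i)/\eta$. Hence $\kappa=1+O((k+1)\alpha+\eps)$.

Multiply the identities \eqref{eq.step} for successive values of $k$, and apply Lemma \ref{lem.real} and \eqref{eq.rhoPhi}. This proves the formula for $\tilde\rho_k$.

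It remains to count the points beyond $L$. Let $L\le x\le H$. By \eqref{eq.step}, $\Phi_1(\hat1)\le C$. Along the curve $t\mapsto\hat t$, $1\le t\le x$, \eqref{eq.Delta} gives $\|\Delta(\hat t)\|_4\le C\sqrt\alpha L\sqrt t+C$. Also $Z_1(x)\le Z_1(\hat x)$, and $\ln|\psi(x)/\psi(\hat x)|\le C\alpha x^{3/2}$. So \eqref{eq.dPhi} and \eqref{eq.sigma} give, for small $\alpha$,
\[
\tilde\rho_1(x)\le\frac C\alpha\,\sigma(x)\exp\big(C\sqrt\alpha Lx^{3/2}+Cx\big)\le\frac C\alpha\,e^{-x^{3/2}}.
\]
The integral over $[L,H]$ is $O(\alpha)$. Finally $\theta J(b+\ell y)\ge cH^{3/2}$ for $y\ge H$. By Lemma \ref{lem.rigid}, there is no point beyond $H$ with probability at least $1-N^{-2}$. The theorem follows. \qed

\begin{proof}[Proof of Lemma \ref{lem.real}]
Put $r(x):=\alpha\sum_i\ln(|y_i-\hat x|/|y_i-x|)\ge0$. Replacing some arguments $\hat x_l$ of $Z_k(\zeta)$ by $x_l$ multiplies it by $\E^\zeta[\exp(-2\sum r(x_l))]$. By Jensen's inequality, this factor lies between $\exp(-2\sum\E^\zeta[r(x_l)])$ and $1$. Moreover, for $0\le x\le2L$ and $\eta=\im\hat x$, \eqref{eq.g} and \eqref{eq.sigma} give
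\[
0\le\ln\Big|\frac{\psi(x)}{\psi(\hat x)}\Big|=\int_0^\eta\im g(x+it)\,dt\le\pi\eta\sigma(x)+C\eta^2\le C\alpha .
\]
So we need to show $\E^\zeta[r(x_l)]\le C\alpha$. We obtain a rough bound first and then improve it.

Let $\zeta\in\cD^k$ with $k\le2L$, and $|x|\le3L$. Apply \eqref{eq.loop} at $z=x+i$ to Lipschitz approximations of $F=\sum_j(x+1-y_j)1_{[x,x+1]}(y_j)$. The jump at $x$ produces the term $p^\zeta(x)/(x-z)$, since $p^\zeta$ is continuous. The number of points in $[x,x+1]$ is at most $2\im G(z)/\alpha$. Proposition \ref{prop.local} thus yields
\[
p^\zeta(x)\le2\E[\im G(z)]+\|F\|_2\|P-T-R\|_2\le C\sqrt L/\alpha.
\]
Now let $0\le x\le2L$ and $\eta=\im\hat x$. We use this bound on $p^\zeta(y)$ when $|y-x|\le\alpha^3$. Otherwise we use $\ln(|y-\hat x|/|y-x|)\le CL\eta^2/|y-\hat x|^2$. We find
\begin{equation}\label{eq.rough}
\E^\zeta[r(x)]\le C\alpha^2L^{3/2}+CL\eta\,\E^\zeta[\im G(\hat x)]\le C\alpha L^{5/2}\le1.
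\end{equation}

Next let $\zeta\in\cQ^k$ with $k\le L$, and $0\le x\le2L$. Applying \eqref{eq.rough} to $(\zeta,\hat x)$ gives $\Phi_{k+1}(\zeta,x)\asymp\Phi_{k+1}(\zeta,\hat x)$. Integrating \eqref{eq.dPhi} from $\hat x$ to $x+i$ and then to $i$, with the bound \eqref{eq.Delta}, gives $\Phi_{k+1}(\zeta,\hat x)\asymp\Phi_{k+1}(\zeta,i)$. The product in \eqref{eq.pPhi} is of order one, since $\alpha\le|x-\zeta_l|\le CL$. Hence all the values of $p^\zeta/\sigma$ on $[0,2L]$ are comparable. As $\int_0^1p^\zeta\le2\E^\zeta[\im G(i)]\le C$, we conclude that $p^\zeta\le C\sigma$ on $[0,2L]$.

For $x\in[1,L]$, split $r(x)$ at $|y-x|=1$ and use \eqref{eq.pieta}:
\[
\E^\zeta[r(x)]\le C\eta\sup_{[x-1,x+1]}\sigma+\eta^2\,\E^\zeta[\im G(x+i)]\le C\alpha.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{th.poisson} and \ref{th.tw}}
The ranges of Proposition \ref{prop.hot} and Theorem \ref{th.corr} overlap, and this identifies $\mu_\theta$ near the edge.

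\begin{lemma}\label{lem.match}
As $\theta\to\infty$, we have $\theta\ell\,\mu_\theta(b+\ell x)=\sigma(x)(1+O(\theta^{-c}))$ for $1\le x\le3\ln\theta$, with $c$ absolute. Both $\theta\ell\,\mu_\theta(b+\ell\,\cdot)$ and $\sigma$ have mass $O(e^{-6(\ln\theta)^{3/2}})$ on $[3\ln\theta,\infty)$.
\end{lemma}

\begin{proof}
The statement involves only $\theta$, so we may choose $N=\lceil\theta^4\rceil$ and $\alpha=\theta/N$. Then $N^{1/5}\le\theta\le N^{1/4}$ and $L\ge3\ln\theta$. Comparing Proposition \ref{prop.hot} and Theorem \ref{th.corr} for $k=1$ gives the first claim. The second follows from \eqref{eq.sigma} and $\mu_\theta\le C\theta e^{-\theta J}$. Indeed, beyond $b+3\ell\ln\theta$ we have $\theta J\ge(\frac43+o(1))(3\ln\theta)^{3/2}$, and $\frac43\,3^{3/2}>6$.
\end{proof}

By enlarging $C$, we may assume in both theorems that $\beta$ is small and $N$ is large.

\medskip
\noindent{\it The range $\theta\le N^{1/4}$.} Let $E\subset[-N,N]$ be any Borel set with $N\mu_\theta(E)\le K$. Splitting at $|x-y|=N^{-3}$ shows that $\int_E|\ln|x-y||\,N\mu_\theta(dy)\le C\ln N$ for $|x|\le N$. Since $\beta\le2N^{-3/4}$, Proposition \ref{prop.hot} gives
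\[
\int_{E^k}\big|\rho_k-(N\mu_\theta)^{\otimes k}\big|\le K^k\eps,\qquad k\le\ln N.
\]
Apply Lemma \ref{lem.ie} with $m=\lfloor\ln N\rfloor$ to the gas and to the Poisson process. Their restrictions to $E$ are at distance at most $\eps$. By Lemma \ref{lem.one}, each has a point outside $[-N,N]$ with probability $O(1/N)$. This proves Theorem \ref{th.poisson} in this range, without using (H2).

\medskip
\noindent{\it The range $\theta\ge N^{1/5}$.} Define $a_*$ by $\int_{a_*}^\infty\sigma=2K\alpha$, so that $a_*^{3/2}=\frac34L+O(1)$. Let $x_1,\dots,x_k$ be independent, with density $\sigma/(2K\alpha)$ on $[a_*,\infty)$. By \eqref{eq.sigma}, the variables $u_l=x_l^{3/2}-a_*^{3/2}$ have density at most $Ce^{-u}$. Moreover
\[
x_l^{3/2}\asymp L+u_l,\qquad\left|\frac{\sqrt{x_i}-\sqrt{x_j}}{\sqrt{x_i}+\sqrt{x_j}}\right|\asymp\frac{|u_i-u_j|}{L+u_i+u_j}.
\]
Put $\delta:=\alpha\ln L=\frac\beta2\ln\ln\frac1\beta+O(\beta)$. It follows that
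\[
\Gamma:=\frac{3\beta}4\sum_l\ln x_l-\beta\sum_{i<j}\ln\left|\frac{\sqrt{x_i}-\sqrt{x_j}}{\sqrt{x_i}+\sqrt{x_j}}\right|
\]
differs from $k\delta+k(k-1)\delta=k^2\delta$ by $O(k^2\alpha)$ in mean square norm. Since $\Gamma\ge0$, we have $|e^{-\Gamma}-1+\Gamma|\le\Gamma^2$. For $k\le L$ we also have $k^2\delta^2\le C\alpha$, so Theorem \ref{th.corr} gives
\begin{equation}\label{eq.L1}
\int_{[a_*,L]^k}\big|\tilde\rho_k-(1-k^2\delta)(\sigma/\alpha)^{\otimes k}\big|\le C(2K)^k(k^2\alpha+\eps).
\end{equation}
We apply Lemma \ref{lem.ie} with $m=\lfloor L\rfloor$. The remainder is at most $C(6K)^m/m!=O(\alpha)$. Points beyond $L$ can be ignored at a cost $O(\alpha+\eps)$.

Let $a\ge a_*$ and $\fm=\int_a^\infty\sigma/\alpha$. For the indicator $F$ of having exactly $j$ points, $\widehat F=(-1)^{k-j}\binom kj$ on sets of size $k$. Up to $O(\alpha+\eps)$, the probability that exactly $j$ of the $y_i$ exceed $a$ is therefore
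\[
\sum_{k\ge j}(-1)^{k-j}\binom kj\frac{\fm^k}{k!}(1-k^2\delta)=e^{-\fm}\frac{\fm^j}{j!}\Big(1-\delta\big((j-\fm)^2-\fm\big)\Big).
\]
By \eqref{eq.sigma}, this is the second assertion of Theorem \ref{th.tw}. For $V(x)=x^2/2$ we have $b=2$, $\gamma=1$ and $y_i=\alpha^{2/3}N^{2/3}(\lambda_i-2)$. Letting $N\to\infty$ at fixed $\beta$ gives the first assertion outside a countable set of $t$, and then for all $t$ by right continuity.

For general $F$, \eqref{eq.L1} shows that the points $y_i\ge a_*$ are within total variation distance $C\delta+\eps$ of the Poisson process with intensity $\sigma/\alpha$ on $[a_*,\infty)$. Since $1/\alpha\le\theta^4$, Lemma \ref{lem.match} shows that this intensity differs from $N\ell\,\mu_\theta(b+\ell\,\cdot)$ by at most $\eps$ in $L^1([a_*,\infty))$. The two Poisson processes are thus at distance at most $\eps$. Also, $N\mu_\theta([a,\infty))\le K$ forces $a\ge b+\ell a_*$. Theorem \ref{th.poisson} follows by restriction. \qed

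\section{Applications: Gumbel fluctuations}\label{sec.gumbel}

In this section $\beta=\beta_N\to0$ and $\theta=N\beta_N/2\to\infty$, at arbitrary speeds.

\subsection{General potentials}
When $\theta=O(\ln N)$, the largest particle lies at a macroscopic distance from $b$, and the shape of $V$ there matters. For this case we introduce
\begin{itemize}
\item[(H3)] $J'>0$ on $(b,\infty)$; as $x\to+\infty$, $xV'(x)\to\infty$ and $V''(x)=O(V'(x)^2)$.
\end{itemize}
For instance, every convex polynomial of degree at least two satisfies (H1)--(H3).

\begin{corollary}\label{cor.gumbel}
Assume {\rm(H1)}, {\rm(H2)}, and either $\theta/\ln N\to\infty$ or {\rm(H3)}. Define $a_N$ by $N\mu_\theta([a_N,\infty))=1$, and put $d_N:=\theta J'(a_N)$. For each $k$, the $k$ largest of the points $d_N(\lambda_i-a_N)$ converge in law to the $k$ largest points of a Poisson process with intensity $e^{-t}dt$. In particular, $d_N(\max_i\lambda_i-a_N)$ converges to the Gumbel law.
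\end{corollary}

\begin{proof}
By Theorem \ref{th.poisson}, it suffices to show that for every $t\in\R$,
\begin{equation}\label{eq.tail}
N\mu_\theta([a_N+t/d_N,\infty))\to e^{-t}.
\end{equation}
Write $a_N=b+\ell x_N$. Lemma \ref{lem.match} gives $N\mu_\theta([b+\ell x,\infty))\sim\int_x^\infty\sigma/\alpha$, uniformly for $1\le x\le2\ln\theta$. Hence $x_N\to\infty$. Along a subsequence where $x_N\le\ln\theta$, we have $\ell d_N\sim2\sqrt{x_N}$, and \eqref{eq.tail} follows from \eqref{eq.sigma}. We may therefore assume $x_N\ge\ln\theta$.

We have $\mu_\theta\propto e^{h-\theta J}$, where $h=2\theta(U^{\mu_\theta}-U)$ is continuous on the Riemann sphere. Suppose that $\nu$ is the restriction of $\mu_\theta$ to a set on which $\mu_\theta\le C\theta^{-2}e^{-J}$. Then, uniformly on $\CC$,
\[
h^{[\nu]}:=h-2\theta\big(U^\nu-\nu(\R)U\big)=h+O(1/\theta).
\]
By Lemma \ref{lem.one}, the set $E=\{x\in\R:h(x)<\sup h-3\ln\theta\}$ is admissible. The corresponding $h^{[\nu]}$ is superharmonic outside $\R\setminus E$. The minimum principle then shows that $h$ has oscillation $O(\ln\theta)$ on $\CC$.

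The set $[b+\frac14\ell\ln\theta,\infty)$ is admissible too. For this choice, $h^{[\nu]}$ is harmonic on $\re z>b+\frac14\ell\ln\theta$, with oscillation $O(\ln\theta)$. Its derivative at $y\ge y_*:=b+\frac12\ell\ln\theta$ is thus $O(\ln\theta/(y-b))$.

Let $y^*=\infty$ under (H3). Otherwise let $y^*>b$ be fixed and close to $b$. By (H2) and, when $y^*=\infty$, by (H3), we have on $(b,y^*)$
\[
(y-b)J'(y)\ge c\min((y-b)^{3/2},1),\qquad\frac{|J''(y)|}{J'(y)^2}\le C\max((y-b)^{-3/2},1).
\]
Since $\theta(y_*-b)^{3/2}\asymp(\ln\theta)^{3/2}$, we obtain a function $\phi$ such that, uniformly on $[y_*,y^*)$,
\[
\mu_\theta\sim e^{-\phi},\qquad\phi'\sim\theta J',\qquad\Big(\frac1{\theta J'}\Big)'\to0 .
\]
Therefore $(e^{-\phi}/\theta J')'\sim-\mu_\theta$, and integration gives
\[
\mu_\theta([y,\infty))=(1+o(1))\frac{e^{-\phi(y)}}{\theta J'(y)}+o(1/N).
\]
The last term is needed only when $y^*<\infty$. It comes from $\mu_\theta\le C\theta e^{-\theta J}$ and $\theta/\ln N\to\infty$, which also give $a_N\to b$. Finally $d_N(a_N-b)\to\infty$, and $J'(a_N+t/d_N)\sim J'(a_N)$ locally uniformly in $t$. So $\phi(a_N+t/d_N)-\phi(a_N)\to t$, which proves \eqref{eq.tail}.
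\end{proof}

\subsection{The Gaussian ensemble and the threshold $(\ln N)^{5/2}$}
Take $V(x)=x^2/2$, for which $J(x)=\int_2^x\sqrt{u^2-4}\,du$ when $x\ge2$. In our normalization, the prediction of \cite[Section 5.1]{AD} is that
\begin{equation}\label{eq.AD}
2\theta\sqrt{e_N}\,\big(\max_i\lambda_i-2-e_N\big),\qquad e_N:=\Big(\frac3{4\theta}\ln\frac1{\pi\beta}\Big)^{2/3},
\end{equation}
converges to the Gumbel law.

\begin{corollary}\label{cor.gauss}
For every sequence with $\beta\to0$ and $N\beta\to\infty$, the conclusion of Corollary \ref{cor.gumbel} holds with $a_N$ replaced by the solution $a>2$ of
\[
\frac{N\beta}2\int_2^a\sqrt{u^2-4}\,du+\arccosh\frac a2=\ln\frac1{\pi\beta},
\]
and $d_N$ replaced by $\frac{N\beta}2\sqrt{a^2-4}$. The variable \eqref{eq.AD} converges to the standard Gumbel law if and only if $N\beta/(\ln N)^{5/2}\to\infty$.
\end{corollary}

\begin{proof}
We show in Appendix \ref{app.gauss} that, as $\theta\to\infty$ and $\theta(x-2)^{3/2}\to\infty$,
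\begin{equation}\label{eq.gauss}
N\mu_\theta([x,\infty))\sim\frac1{\pi\beta}\exp\Big(-\theta J(x)-\arccosh\frac x2\Big).
\end{equation}
Thus $N\mu_\theta([a,\infty))\to1$. By \eqref{eq.tail}, $d_N(a-a_N)\to0$, and the first claim follows.

By Theorem \ref{th.poisson}, convergence of \eqref{eq.AD} requires $N\mu_\theta([2+e_N,\infty))\to1$. By \eqref{eq.gauss}, this means
\[
\theta\Big(J(2+e_N)-\frac43e_N^{3/2}\Big)+\arccosh\Big(1+\frac{e_N}2\Big)\to0.
\]
Both terms are nonnegative, and $J(2+u)-\frac43u^{3/2}\sim u^{5/2}/10$ as $u\downarrow0$. The condition is therefore $\theta e_N^{5/2}\to0$. It is also sufficient, since it implies $e_N\to0$ and $d_N\sim2\theta\sqrt{e_N}$. It can be rewritten as $\theta\gg(\ln(N/\theta))^{5/2}$, which is equivalent to $\theta\gg(\ln N)^{5/2}$.
\end{proof}

\appendix

\section{Proofs of auxiliary results}\label{app.aux}

\begin{proof}[Proof of Lemma \ref{lem.one}]
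The function $h=h_\nu$ is upper semicontinuous, bounded above, and subharmonic off the support of $\mu_V$. By the maximum principle, it attains its supremum over $\CC$ at a point $x_0$ of this support. Since $U^\nu(x_0+i\eta)$ increases with $\eta$ and $U$ is Lipschitz, $h(x_0+i/\tau)\ge h(x_0)-C$.

In the upper half-plane, $h(x_0)-h$ is the Poisson integral of its boundary values, which are nonnegative. So its average over $[x_0-1/\tau,x_0+1/\tau]$ is at most $C$. On this interval $\tau J\le C$, because $J$ is locally Lipschitz and $J(x_0)=0$. Jensen's inequality gives $\int e^{h-\tau J}\ge ce^{h(x_0)}/\tau$. As $q\propto e^{h-\tau J}$, this is the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.ie}]
M\"obius inversion gives $F(\xi)=\sum_{S\subset\xi}\widehat F(S)$. Keep only the terms with $|S|<m$. This creates no error if $n=|\xi|<m$. Otherwise the error is at most $1+\sum_{j<m}2^j\binom nj\le3^m\binom nm$, because $\binom nj\le\binom nm\binom mj$. It remains to take expectations.
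\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.rigid}]
We work in the variables $\lambda_i$. The frozen particles $\zeta'_l=b+\ell\zeta_l$ are bounded, satisfy $\im\zeta_l'\ge N^{-2}$, and have total charge $k\alpha\le1$. Let $\omega_l$ be the Cauchy law with center $\re\zeta_l'$ and scale $\im\zeta_l'$. Then $U^{\omega_l}=\ln|\cdot-\zeta_l'|$ on $\R$, and $|U^{\omega_l}|\le C\ln N$ on the disc $\mathcal B:=\{|z|\le4B\}$.

The conditional law of $\lambda_i$ is the density $q$ of Lemma \ref{lem.one} for
\[
\nu_i=\alpha\sum_{j\ne i}\delta_{\lambda_j}+\alpha\sum_l\omega_l .
\]
Write $h_i=h_{\nu_i}$. Since $\int e^{-J/2}<\infty$, that lemma bounds the probabilities of $\{h_i(\lambda_i)\le\sup h_i-t\}$ and of $\{\theta J(\lambda_i)\ge t\}$ by $C\theta e^{-t/2}$. So with probability at least $1-N^{-p}$, for all $i$,
\begin{equation}\label{eq.fekete}
h_i(\lambda_i)\ge\sup_\CC h_i-C\ln N,\qquad\theta J(\lambda_i)\le C\ln N.
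\end{equation}
In particular $|\lambda_i|\le B$. The rest of the proof is deterministic.

Let $u:=2U^X$. On $\mathcal B$ we have $u\le h_i+C\ln N$. By \eqref{eq.fekete},
\[
\sup_{\mathcal B}u\le h_i(\lambda_i)+C\ln N\qquad\text{for every }i.
\]
For a lower bound, spread each particle uniformly over the vertical segment $\lambda_j+i[-N^{-2},N^{-2}]$. Let $\phi$ be the logarithmic potential of the uniform law on $i[-N^{-2},N^{-2}]$, and put
\[
\tilde u(z):=2\alpha\sum_j\phi(z-\lambda_j)-2\alpha(N-k)U(z).
\]
We have $\phi(z)\ge\ln|\re z|$ and $\phi\ge-2\ln N-1$. On the segment through $\lambda_j$, it follows that
\[
\tilde u\ge h_j(\lambda_j)-C\ln N\ge\sup_{\mathcal B}u-C\ln N.
\]
The function $\tilde u$ is continuous, and superharmonic off the segments, including at infinity. So the bound $\tilde u\ge\sup_{\mathcal B}u-C\ln N$ holds everywhere.

For $z\in\mathcal B$ with $|\im z|\ge1/N$, we have $\phi(z-\lambda_j)\le\ln|z-\lambda_j|+1/N$, hence $u\ge\tilde u-C$. Thus $u$ has oscillation $O(\ln N)$ on this set. The gradient estimate for harmonic functions gives the bound on $G-G_V$.

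Finally, with $\tilde f(x+i\eta):=f(x)\chi(x)\chi(\eta)$, Green's formula gives
\[
\int f\,dX=\frac1{4\pi}\iint(u-u(i))\,\nabla^2\tilde f\,dx\,d\eta .
\]
The integral of $|u-u(i)|$ over $\mathcal B\cap\{|\eta|\le1/N\}$ is $O(\theta/N)$. On the rest of $\mathcal B$, $|u-u(i)|\le C\ln N$. This proves the last bound.
\end{proof}

\section{Asymptotics of the Gaussian thermal measure}\label{app.gauss}

We prove \eqref{eq.gauss}. For $V(x)=x^2/2$ and $\theta\ge1$, the thermal measure is known explicitly \cite{ABG,BP}:
\[
\mu_\theta(x)=\frac{\sqrt\theta}{\sqrt{2\pi}\,\Gamma(1+\theta)\,|D_{-\theta}(i\sqrt\theta x)|^2},
\]
where $D_{-\theta}$ is the parabolic cylinder function. Its integral representation and Stirling's formula give, uniformly in $x$,
\[
\mu_\theta(x)\sim\frac{e^{-\theta(1+x^2/2)}}{\theta\,|I(x)|^2},\qquad I(x):=\int_0^{i\infty}e^{\theta f(u)}\frac{du}u,\qquad f(u):=\ln u+\frac{u^2}2-xu.
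\]
For $x>2$ the critical points of $f$ are $w:=e^{-\arccosh(x/2)}$ and $1/w$. Put $\kappa:=1-w^2=wJ'(x)$. Our assumption is that $\theta\kappa^3\to\infty$. Deform the contour into $[0,1/w]\cup(1/w+i\R_+)$.

On the first part set $u=we^t$, with $t\le t_+:=2\ln(1/w)$; note that $t_+\ge\kappa$. The function $F(t)=f(we^t)-f(w)$ has derivative $(1-e^t)(1-w^2e^t)$. Hence $F(t)\le-\kappa(e^t-1-t)$ for $t\le0$, and $F(t)\le F(t/2)\le-\kappa t^2/16$ for $0\le t\le t_+$. Also $\theta F(r/\sqrt{\theta\kappa})\to-r^2/2$ for fixed $r$. By dominated convergence, this part is equivalent to $e^{\theta f(w)}\sqrt{2\pi/(\theta\kappa)}$.

On the second part,
\[
\re f(1/w+ir)\le f(1/w)-\kappa r^2/2\le f(w)-\kappa^3/16-\kappa r^2/2,
\]
so its contribution is negligible.

We have $1+x^2/2+2f(w)=J(x)$, since both sides vanish at $2$ and have derivative $x-2w=\sqrt{x^2-4}$. Therefore $\mu_\theta\sim wJ'e^{-\theta J}/(2\pi)$, uniformly on $[x,\infty)$. Finally
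\[
(we^{-\theta J})'=-(\theta J'+1/J')\,we^{-\theta J}
\]
and $\theta J'^2\to\infty$. Thus $\mu_\theta([x,\infty))\sim we^{-\theta J(x)}/(2\pi\theta)$, which is \eqref{eq.gauss}.

\end{document}
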